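\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hil}{\mathscr H}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\boldsymbol\theta}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of Modular Nuclearity\\ for Models with Factorizing S-Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the existence of local fields in two-dimensional integrable quantum field theories with finitely many massive particle species. Alazzawi verified the modular nuclearity condition above a minimal distance, and with it the Reeh--Schlieder property for large double cones, for regular S-matrices which equal the negative flip at zero rapidity. Her proof assumes a conjecture on analytic intertwiners. We give a short proof which needs neither the conjecture nor the condition at zero rapidity. Contracted matrix elements, analytic continuation in several variables and intertwiners are replaced by two weighted $L^2$-bounds, a trace inequality, and a pointwise comparison of S-symmetrization with Bose symmetrization. The result holds for every regular S-matrix, including those of the $O(N)$-invariant nonlinear $\sigma$-models, with an explicit minimal distance.
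\end{abstract}

\section{Introduction}

An integrable quantum field theory in two dimensions can be specified by its factorizing S-matrix. Following Schroer \cite{Sch}, one first builds from this datum fields which are localized in wedges. For general massive particle spectra this was done by Lechner and Sch\"utzenhofer \cite{LS}. The harder step is to show that there are enough operators localized in bounded regions. Buchholz and Lechner \cite{BL} proposed to use for this purpose the modular nuclearity condition of Buchholz, D'Antoni and Longo \cite{BDL}, and Lechner \cite{L} studied that condition for scalar S-matrices.

Matrix-valued S-matrices were treated in Alazzawi's thesis \cite{A}. Its main theorem states that modular nuclearity holds above a minimal distance if $S$ is regular, if $S(0)$ is the negative flip, and if a certain conjecture is true. The thesis also reports an error in \cite{L}, and a partial repair by Lechner which covers scalar regular $S$ with $S(0)=-1$. The most streamlined proof known to us is that of Alazzawi and Lechner \cite{AL}. As in \cite{A}, the $n$-particle wave functions of wedge-local operators are continued to tubes in $\mathbb C^n$ by means of sums over contractions. Hardy space estimates then bound the $n$-particle nuclear norms by $C^nn^n$. To cancel $n^n$, the problem is carried to the Fermi Fock space, where the Pauli principle supplies a factor $1/n!$. The conjecture asserts that the analytic intertwiners needed for this transfer exist. In \cite{AL} they are constructed for a family of diagonal S-matrices.

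We show that no such transfer is needed, because Bose statistics already cancels $n^n$. The S-symmetrization differs from the Bose symmetrization only by matrices which are unitary at real rapidities. In the Hilbert--Schmidt norm of an operator with a positive kernel, these matrices can be discarded by the triangle inequality. A short trace inequality reduces the nuclear norm to such a Hilbert--Schmidt norm. Its only input is one weighted $L^2$-bound in the rapidities and one in the conjugate variables, and both come from shifts in a single complex variable.

Several ideas are taken from earlier work. The commutator estimate in the first rapidity goes back to \cite{L}. Moving it to the other rapidities by S-symmetry, and interpolating with the modular bound, is the strategy of Lechner's repair and of \cite{A,AL}; the resulting width of order $1/n$ is already mentioned in \cite{BL}. The identification of the modular group follows the pattern of \cite{BL,Mund,A}, and the passage from the split property to cyclicity adapts \cite{Mue,L}. Discarding unitary factors from a kernel is familiar from diamagnetic inequalities, cf.\ \cite[Ch.~2]{Simon}, and Bose partition functions have served in nuclearity estimates since \cite{BuW}. Our contribution is to combine Lemmas \ref{lem:trace} and \ref{lem:bose} in place of the intertwiners, and to obtain their input without contractions or tube domains.

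No result of \cite{A,AL} is used in the proof. Apart from textbook material, we rely on the construction of the wedge algebras (Theorem \ref{thm:LS}) and on the model-independent fact that nuclearity implies the split property (Theorem \ref{thm:BDL}). Both are also inputs of \cite{A,AL}.

Section \ref{sec:frame} fixes the framework. Section \ref{sec:con} computes the modular operator, derives cyclicity from nuclearity, and verifies the nuclearity condition, ending with the main result, Theorem \ref{thm:main}. Section \ref{sec:ex} contains examples and conclusions. The appendix recalls some standard facts from operator theory.

\section{Framework}\label{sec:frame}

\subsection{Factorizing S-Matrices and the S-Symmetric Fock Space}

We use the setting of \cite{LS}. The one-particle space is $\Hil_1=L^2(\R,d\theta)\otimes\K$, where $\K$ has finite dimension $D$ and carries a unitary representation $V_1$ of a compact gauge group. The index $\alpha$ of an orthonormal basis of $\K$ determines a conjugate index $\bar\alpha$, a mass $m_\alpha=m_{\bar\alpha}$ and the momentum $p_\alpha(\theta)=m_\alpha(\cosh\theta,\sinh\theta)$. The smallest mass is $m_\circ>0$. Scalar products are linear in the second entry.

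\begin{definition}
An S-matrix is a bounded continuous function $S$ from the strip $0\le\im\zeta\le\pi$ to $\mathcal B(\K\otimes\K)$, analytic in the interior, such that for $\theta,\theta'\in\R$
\begin{gather*}
S(\theta)^*=S(\theta)^{-1}=S(-\theta),\qquad
S^{\alpha\beta}_{\gamma\delta}(\theta)=S^{\bar\delta\bar\gamma}_{\bar\beta\bar\alpha}(\theta),\qquad
S^{\alpha\beta}_{\gamma\delta}(i\pi-\theta)=S^{\bar\gamma\alpha}_{\delta\bar\beta}(\theta),\\
(S(\theta)\otimes1)(1\otimes S(\theta+\theta'))(S(\theta')\otimes1)
=(1\otimes S(\theta'))(S(\theta+\theta')\otimes1)(1\otimes S(\theta)),
\end{gather*}
$S(\theta)$ commutes with $V_1\otimes V_1$, and $S^{\alpha\beta}_{\gamma\delta}=0$ unless $m_\alpha=m_\delta$ and $m_\beta=m_\gamma$. It is regular if, for some $0<\kappa<\frac\pi2$, it has a bounded analytic extension to a neighborhood of the strip $-\kappa\le\im\zeta\le\pi+\kappa$. The supremum of $\|S(\zeta)\|$ over this strip is denoted by $\|S\|_\kappa\ (\ge1)$.
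\end{definition}

Fix a regular $S$ and such a $\kappa$. Let $S(\theta)_j$ act on the factors $j,j+1$ of $\K^{\otimes n}$. For the transposition $\tau_j=(j,j+1)$ put
\begin{equation}\label{eq:Dn}
(D_n(\tau_j)\Psi)(\bt)=S(\theta_{j+1}-\theta_j)_j\,\Psi(\theta_1,\dots,\theta_{j+1},\theta_j,\dots,\theta_n).
\end{equation}
This defines a unitary representation of $\mathfrak S_n$ on $\Hil_1^{\otimes n}$ \cite{LM}. The orthogonal projection onto its invariant vectors has the form
\begin{equation}\label{eq:Pn}
(P_n\Psi)(\bt)=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}S_n^\sigma(\bt)\,\Psi(\bt^\sigma),\qquad
\bt^\sigma=(\theta_{\sigma(1)},\dots,\theta_{\sigma(n)}),
\end{equation}
with unitary matrices $S_n^\sigma(\bt)$. The S-symmetric Fock space is $\Hil=\bigoplus_{n\ge0}\Hil_n$, where $\Hil_0=\mathbb C\Omega$ and $\Hil_n=P_n\Hil_1^{\otimes n}\subset\Hil_1\otimes\Hil_{n-1}$. The subspace of finite particle number is $\mathcal D$.

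The translation $U(x)$ multiplies $\Psi^{\alpha_1\dots\alpha_n}(\bt)$ by $\exp(i\sum_jp_{\alpha_j}(\theta_j)\cdot x)$. The spectrum condition holds, and the only invariant vectors are the multiples of $\Omega$. For $s\in\R$ we abbreviate $U(s)=U((0,s))$. On $\Hil_n$ this is $u_s^{\otimes n}$, where
\begin{equation}\label{eq:us}
u_s(\theta)=\operatorname{diag}\big(e^{-ism_\alpha\sinh\theta}\big),\qquad
\|u_s(\theta-i\lambda)\|\le e^{-sm_\circ\sin\lambda\cosh\theta}\quad(s>0,\ 0\le\lambda\le\pi).
\end{equation}
On $\Hil_1^{\otimes n}$ we also use the commuting self-adjoint operators
\[
k_j=-i\,\partial/\partial\theta_j,\qquad K=k_1+\dots+k_n,
\]
and we write $k$ if $n=1$. Thus $e^{\lambda k_j}$ is the shift $\theta_j\mapsto\theta_j-i\lambda$. The unitaries $e^{itK}$ commute with $P_n$ and represent the boosts on $\Hil$.

\subsection{Wedge-Local Fields}

For $h\in\Hil_1$ and $\Psi\in\Hil_{n-1}$ let $z^\dagger(h)\Psi=\sqrt n\,P_n(h\otimes\Psi)$, and let $z(h)$ be the adjoint of $z^\dagger(h)$ on $\mathcal D$. Then $\|z(h)\Psi\|\le\sqrt{n-1}\,\|h\|\|\Psi\|$. For $f\in\mathscr S(\R^2)\otimes\K$ put
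\[
f^{\pm,\alpha}(\theta)=\frac1{2\pi}\int d^2x\,f^\alpha(x)e^{\pm ip_\alpha(\theta)\cdot x},\qquad
(f^*)^\alpha=\overline{f^{\bar\alpha}}.
\]
The PCT operator $(J\Psi)^{\alpha_1\dots\alpha_n}(\bt)=\overline{\Psi^{\bar\alpha_n\dots\bar\alpha_1}(\theta_n,\dots,\theta_1)}$ satisfies $Jf^-=(f^*)^+$. The two fields are defined on $\mathcal D$ by
\[
\phi(f)=z^\dagger(f^+)+z(Jf^-),\qquad \phi'(f)=Jz^\dagger(Jf^+)J+Jz(f^-)J,
\]
so that $\phi(f)\Omega=\phi'(f)\Omega=f^+$. Let $W_R=\{x:x^1>|x^0|\}$ and $W_L=-W_R$.

\begin{theorem}[\cite{LS}]\label{thm:LS}
For $f=f^*$, the operators $\phi(f)$ and $\phi'(f)$ are essentially self-adjoint. The vectors $\phi(g_1)\cdots\phi(g_l)\Omega$ with $l\ge0$ and $g_i\in\mathscr S(W_L)\otimes\K$ are total in $\Hil$. The von Neumann algebras
\begin{align*}
\F(W_L+x)&=\{e^{i\overline{\phi(g)}}:g=g^*\in\mathscr S(W_L+x)\otimes\K\}'',\\
\F(W_R+x)&=\{e^{i\overline{\phi'(f)}}:f=f^*\in\mathscr S(W_R+x)\otimes\K\}''
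\end{align*}
commute with each other, transform covariantly under translations and boosts, and have $\Omega$ as a cyclic and separating vector.
\end{theorem}

Write $\M=\F(W_R)$. Locality will enter our estimates through the identity
\begin{equation}\label{eq:loc}
\langle\phi(g)\Psi,A\Omega\rangle=\langle\Psi,A\,(g^*)^+\rangle,\qquad
A\in\M,\quad\Psi\in\mathcal D,\quad g\in\mathscr S(W_L)\otimes\K .
\end{equation}
For $g=g^*$ it follows by differentiating $\langle e^{it\overline{\phi(g)}}\Psi,A\Omega\rangle=\langle\Psi,Ae^{-it\overline{\phi(g)}}\Omega\rangle$ at $t=0$. It extends to all $g$ because both sides are antilinear in $g$.

We also recall the one-particle structure of the free field \cite{BiW}, which does not involve $S$. The spaces $\mathscr E_{R/L}=\{f^+:f\in C_c^\infty(W_{R/L})\otimes\K\}$ are boost invariant and dense in $\Hil_1$, and
\begin{equation}\label{eq:free}
e^{\pi k}f^+=f^-\quad(f\in C_c^\infty(W_R)\otimes\K),\qquad
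e^{-\pi k}g^+=g^-\quad(g\in C_c^\infty(W_L)\otimes\K).
\end{equation}
By Lemma \ref{lem:core}, $\mathscr E_R$ is a core for $e^{\pi k}$ and $\mathscr E_L$ is a core for $e^{-\pi k}$.

\section{Construction of the Local Algebras}\label{sec:con}

\subsection{The Bisognano--Wichmann Property}

\begin{proposition}\label{prop:BW}
The modular operator of $(\M,\Omega)$ is $\Delta=e^{2\pi K}$, and $\M'=\F(W_L)$.
\end{proposition}

\begin{proof}
Let $T$ be the Tomita operator of $(\M,\Omega)$, so that $T^*$ is that of $(\M',\Omega)$. On $\Hil_1$ put $T_1=Je^{\pi k}$, with adjoint $T_1^*=Je^{-\pi k}$. If $f=f^*$ is supported in $W_R$, the operators $B_t=t^{-1}\sin(t\overline{\phi'(f)})\in\M$ are self-adjoint and $B_t\Omega\to f^+$ as $t\to0$. Hence $Tf^+=f^+$. By \eqref{eq:free}, $T$ and $T_1$ therefore agree on the core $\mathscr E_R$, so $T_1\subset T$. The same argument with $\phi$ and $W_L$ gives $T_1^*\subset T^*$. Thus $e^{2\pi k}=T_1^*T_1\subset T^*T=\Delta$. The resolvents of these self-adjoint operators then agree on $\Hil_1$, and so do their imaginary powers.

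Consequently, for $t\in\R$, the unitary $L=e^{-2\pi itK}\Delta^{it}$ fixes $\Omega$ and every vector in $\Hil_1$. Moreover, $L\M L^*=\M$. If $L$ fixes $\Psi\in\mathcal D$, then \eqref{eq:loc}, applied to $LAL^*$ and to $A\in\M$, gives
\[
\langle\phi(g)\Psi,LA\Omega\rangle=\langle\Psi,LAL^*(g^*)^+\rangle=\langle\Psi,A(g^*)^+\rangle=\langle\phi(g)\Psi,A\Omega\rangle .
\]
So $L$ fixes $\phi(g)\Psi$ for every $g$ supported in $W_L$. By induction it fixes a total set, and $L=1$. Finally, $\F(W_L)\subset\M'$ is invariant under the modular group and has $\Omega$ as a cyclic vector. By Takesaki's theorem \cite[Thm.~IX.4.2]{Tak} it equals $\M'$.
\end{proof}

\subsection{From Wedge-Local to Local Algebras}

The algebra of the double cone $\OO_{x,y}=(W_R+x)\cap(W_L+y)$, $y-x\in W_R$, is
\[
\F(\OO_{x,y})=\F(W_L+x)'\cap\F(W_R+y)'=\F(W_R+x)\cap\F(W_L+y).
\]
With $\M_a=U(a)\M U(a)^*$ and $\OO_s=\OO_{0,(0,s)}$, we have $\F(\OO_s)=\M\cap\M_s'$. The modular nuclearity condition concerns the maps
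\[
\Xi(s):\M\to\Hil,\qquad\Xi(s)A=\Delta^{1/4}U(s)A\Omega,\qquad s>0.
\]
The next theorem is model-independent. It uses only that $\Omega$ is cyclic and separating for $\M$, that translations into $W_R$ map $\M$ into itself, the spectrum condition, and uniqueness of the vacuum; see \cite[Sec.~2]{BL}.

\begin{theorem}[{\cite[Thm.~3]{Lo}, \cite[Thm.~3.3]{BDL}}]\label{thm:BDL}
$\M$ is a factor. If $\Xi(r)$ is nuclear for some $r>0$, then there is a type I factor between $\M_r$ and $\M$.
\end{theorem}

The cyclicity theorem in \cite[Sec.~2]{L} is stated under the assumption of nuclearity at all distances. We therefore include a proof for a single distance.

\begin{proposition}\label{prop:cyc}
If $\Xi(r)$ is nuclear, then $\Omega$ is cyclic for $\F(\OO_s)$ for every $s>r$.
\end{proposition}

\begin{proof}
We first note that $\bigcap_a\M_a=\mathbb C1$. Indeed, all translates of an element $B$ of this intersection lie in $\M$, so $\langle\Omega,CU(x)B\Omega\rangle=\langle\Omega,BU(-x)C\Omega\rangle$ for $C\in\M'$ and $x\in\R^2$. By the spectrum condition this function of $x$ is constant. Hence $B\Omega$ is translation invariant, and $B$ is a scalar.

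Put $\varepsilon=(s-r)/2$ and $t=r+\varepsilon$. Let $\mathcal R$ be the von Neumann algebra generated by all translates of $\F(\OO_t)$, and let $E$ project onto $\overline{\mathcal R\Omega}$. We have $\OO_t+x\subset\OO_s$ for an open set of $x$, so the usual Reeh--Schlieder argument \cite{Araki} gives $E\Hil\subset\overline{\F(\OO_s)\Omega}$. It remains to show $E=1$.

By Theorem \ref{thm:BDL} there is a type I factor $\mathcal N$ with $\M_t\subset\mathcal N\subset\M_\varepsilon$. It splits $\Hil$ as a tensor product. For von Neumann algebras $\mathcal A_i\subset\mathcal N'$ and $\mathcal B_i\subset\mathcal N$, the commutation theorem for tensor products \cite[Thm.~IV.5.9]{Tak} therefore yields
\begin{equation}\label{eq:tensor}
\bigcap_i(\mathcal A_i\vee\mathcal B_i)=\Big(\bigcap_i\mathcal A_i\Big)\vee\Big(\bigcap_i\mathcal B_i\Big).
\end{equation}
Now $E$ commutes with the translations and lies in $\F(\OO_t)'=\M'\vee\M_t$. If $E\in\M'\vee\M_a$ for some $a\ge t$, then also $E\in\M_\varepsilon'\vee\M_{a+\varepsilon}$, and \eqref{eq:tensor} gives $E\in\M'\vee\M_{a+\varepsilon}$. By induction and \eqref{eq:tensor} again, $E\in\M'\vee\bigcap_a\M_a=\M'$. Since $E\Omega=\Omega$ and $\Omega$ separates $\M'$, we get $E=1$.
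\end{proof}

\subsection{Verifying the Modular Nuclearity Condition}

Fix $s>0$ and $n\ge1$. By Proposition \ref{prop:BW}, the $n$-particle component of $\Xi(s)A$ is
\[
\Xi_n(s)A=e^{\pi K/2}U(s)(A\Omega)_n .
\]
We first show that it decays both in the rapidities and in the conjugate variables. Each bound includes the assertion that the vector lies in the relevant domain. The nuclear and Hilbert--Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

\begin{lemma}\label{lem:decay}
There is a constant $c=c(s)<\infty$, independent of $n$, such that for all $A\in\M$ with $\|A\|\le1$
\begin{align}
\big\|e^{sm_\circ\sum_j\cosh\theta_j}\,\Xi_n(s)A\big\|&\le1,\label{eq:theta}\\
\big\|e^{\frac\kappa{4n}\sum_j|k_j|}\,\Xi_n(s)A\big\|&\le2+cn\|S\|_\kappa^{n}.\label{eq:k}
\end{align}
\end{lemma}

\begin{proof}
Put $\chi=(A\Omega)_n$ and $\psi=U(s)\chi$. Both $A$ and $U(s)AU(s)^*$ lie in the unit ball of $\M$, and $\|\Delta^{1/2}B\Omega\|=\|B^*\Omega\|$ for $B\in\M$. Hence the vectors $\chi$, $e^{\pi K}\chi$, $\psi$ and $e^{\pi K}\psi$ have norm at most one. By Cauchy--Schwarz, so has $e^{\pi K/2}\chi$. The shift rule, Lemma \ref{lem:shift}, gives $\Xi_n(s)A=u_s(\cdot-\frac{i\pi}2)^{\otimes n}e^{\pi K/2}\chi$, and \eqref{eq:theta} follows from \eqref{eq:us}. We prove \eqref{eq:k} in three steps.

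\emph{The first variable.} Define an antilinear contraction $Y:\Hil_{n-1}\to\Hil_1$ by $\langle h,Y\Psi\rangle=\langle h\otimes\Psi,\chi\rangle$. Let $h=g^+\in\mathscr E_L$ and $h'=(g^*)^+=Je^{-\pi k}h$. Then \eqref{eq:loc} reads
\[
\sqrt n\,\langle h,Y\Psi\rangle=\langle\Psi,Ah'\rangle-\langle z(h')\Psi,A\Omega\rangle .
\]
As $1+\sqrt{n-1}\le2\sqrt n$, this implies $|\langle h,Y\Psi\rangle|\le2\|e^{-\pi k}h\|\|\Psi\|$. The bound extends from the core $\mathscr E_L$ to all $h\in\dom e^{-\pi k}=\operatorname{ran}e^{\pi k}$. So $Y$ maps into $\dom e^{\pi k}$, and $\|e^{\pi k}Y\|\le2$. By the shift rule,
\[
e^{\kappa k}u_sY=\Big[u_s(\cdot-i\kappa)\,\frac{e^{\kappa k}}{1+e^{\pi k}}\Big]\,(1+e^{\pi k})Y .
\]
The operator in brackets is a square-integrable function of $\theta$ times a square-integrable function of $k$, so it is Hilbert--Schmidt. Let $c$ be three times its Hilbert--Schmidt norm. For an orthonormal basis $\{\Psi_i\}$ of $\Hil_{n-1}$ we have $\psi=\sum_iu_sY\Psi_i\otimes U(s)\Psi_i$, and therefore
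\[
\|e^{\kappa k_1}\psi\|=\|e^{\kappa k}u_sY\|_2\le c .
\]

\emph{The other variables.} Invariance of $\psi$ under \eqref{eq:Dn} gives
\[
\psi(\bt)=S(\theta_j-\theta_{j-1})_{j-1}\cdots S(\theta_j-\theta_1)_1\,
\psi(\theta_j,\theta_1,\dots,\theta_{j-1},\theta_{j+1},\dots,\theta_n).
\]
Since $S$ is regular, the shift rule applies in $\theta_j$ and yields $\|e^{\kappa k_j}\psi\|\le c\|S\|_\kappa^{j-1}$.

\emph{All variables together.} After Fourier transformation the $k_j$ are real numbers. Let $\mu=\max\{0,\pi K,\kappa k_1,\dots,\kappa k_n\}$. Then $\sum_j|k_j|=2\sum_j\max\{k_j,0\}-K\le2n\mu/\kappa-K$, so
\[
\frac\pi2K+\frac\kappa{4n}\sum_j|k_j|\le\Big(\frac\pi2-\frac\kappa{4n}\Big)K+\frac\mu2\le\mu .
\]
The left side of \eqref{eq:k} is thus at most $\|e^\mu\psi\|\le\|\psi\|+\|e^{\pi K}\psi\|+\sum_j\|e^{\kappa k_j}\psi\|$.
\end{proof}

The next lemma turns two such bounds into a nuclear norm estimate which retains the projection $P_n$. Only one of the two weights has to commute with the projection.

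\begin{lemma}\label{lem:trace}
Let $V,W$ be bounded, positive, injective operators on a Hilbert space $\mathscr X$, and let $P$ be an orthogonal projection commuting with $W$. Equip $\mathscr L=P\mathscr X\cap\dom V^{-4}\cap\dom W^{-4}$ with the norm $(\|V^{-4}\xi\|^2+\|W^{-4}\xi\|^2)^{1/2}$. Then the inclusion $R:\mathscr L\to\mathscr X$ satisfies
\[
\|R\|_1\le\|PWV\|_2^2 .
\]
\end{lemma}

\begin{proof}
Since $V^{-4}$ and $W^{-4}$ are closed and have bounded inverses, $\mathscr L$ is a Hilbert space. The maps $V^{-4}R$ and $W^{-4}R$ are contractions, and $R=V^4(V^{-4}R)=PW^4(W^{-4}R)$. Hence $RR^*\le V^8$ and $RR^*\le PW^8$. The square root is operator monotone, so $G=(RR^*)^{1/4}$ satisfies $G\le V^2$ and $G\le PW^2$. With traces of positive operators taken in $[0,\infty]$,
\[
\|R\|_1=\Tr G^2\le\Tr(G^{1/2}V^2G^{1/2})=\Tr(VGV)\le\Tr(VPW^2V)=\|PWV\|_2^2 .\qedhere
\]
\end{proof}

To match Lemma \ref{lem:decay}, we define operators $w,v$ on $L^2(\R)$ and $W,V$ on $\Hil_1^{\otimes n}=L^2(\R^n)\otimes\K^{\otimes n}$ by
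\begin{equation}\label{eq:VW}
w=e^{-\frac14sm_\circ\cosh\theta},\qquad v=e^{-b|k|},\quad b=\frac\kappa{16n},\qquad
W=w^{\otimes n}\otimes1,\qquad V=v^{\otimes n}\otimes1 .
\end{equation}
The operator $W$ multiplies by a symmetric scalar function, so it commutes with $P_n$.

\begin{lemma}\label{lem:bose}
The operators \eqref{eq:VW} satisfy
\[
\|P_nWV\|_2^2\le\Big[\,2D\exp\Big(\frac{16}{\kappa\sqrt{\pi sm_\circ}}-\frac{sm_\circ}2\Big)\Big]^n .
\]
\end{lemma}

\begin{proof}
The operator $v$ is convolution with the Poisson kernel $b/(\pi(\theta^2+b^2))$. Hence, with $y=wv$, the operator $y^{\otimes n}$ has a positive kernel $y_n$. By \eqref{eq:Pn}, the kernel of $P_nWV$ is the matrix
\[
\frac1{n!}\sum_{\sigma\in\mathfrak S_n}S_n^\sigma(\bt)\,y_n(\bt^\sigma,\bt').
\]
Each $S_n^\sigma(\bt)$ is unitary on $\K^{\otimes n}$, so the Hilbert--Schmidt norm of this matrix is at most $D^{n/2}\frac1{n!}\sum_\sigma y_n(\bt^\sigma,\bt')$. This is $D^{n/2}$ times the kernel of $P_n^+y^{\otimes n}$, where $P_n^+$ is the ordinary symmetrization on $L^2(\R^n)$. If $x_1,x_2,\dots$ are the eigenvalues of $yy^*$, it follows that
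\begin{equation}\label{eq:dia}
\|P_nWV\|_2^2\le D^n\Tr\big(P_n^+(yy^*)^{\otimes n}\big)=D^n\sum_{i_1\le\dots\le i_n}x_{i_1}\cdots x_{i_n}.
\end{equation}
Put $q=e^{-sm_\circ/2}$. Then $x_i\le\|w\|^2=q$, and $\cosh\theta\ge1+\theta^2/2$ gives
\[
\sum_ix_i=\|y\|_2^2=\frac1{2\pi b}\int e^{-\frac12sm_\circ\cosh\theta}\,d\theta\le\frac{16\,nq}{\kappa\sqrt{\pi sm_\circ}} .
\]
Expanding geometric series and using $(1-t/2)^{-1}\le e^t$ on $[0,1]$, we bound the sum in \eqref{eq:dia} by
\[
(2q)^n\prod_i\Big(1-\frac{x_i}{2q}\Big)^{-1}\le(2q)^n\exp\Big(\frac1q\sum_ix_i\Big).\qedhere
\]
\end{proof}

The function
\begin{equation}\label{eq:rho}
\rho(s)=2D\,\|S\|_\kappa\exp\Big(\frac{16}{\kappa\sqrt{\pi sm_\circ}}-\frac{sm_\circ}2\Big),\qquad s>0,
\end{equation}
decreases strictly from $\infty$ to $0$. Let $s_{\min}<\infty$ be the solution of $\rho(s_{\min})=1$.

\begin{theorem}\label{thm:main}
Let $S$ be any regular S-matrix. Then $\Xi(s):\F(W_R)\to\Hil$ is nuclear for all $s>s_{\min}$. Moreover, $\Omega$ is cyclic for $\F(\OO_{x,y})=\F(W_R+x)\cap\F(W_L+y)$ whenever $y-x\in W_R$ and $-(y-x)^2>s_{\min}^2$.
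\end{theorem}

\begin{proof}
For $n\ge1$ take $\mathscr X=\Hil_1^{\otimes n}$, $P=P_n$ and the weights \eqref{eq:VW}. Lemma \ref{lem:decay} says that $\Xi_n(s)$ maps $\M$ into $\mathscr L$ with norm at most $(3+cn)\|S\|_\kappa^n$. By Lemmas \ref{lem:trace} and \ref{lem:bose},
\[
\|\Xi_n(s)\|_1\le(3+cn)\,\rho(s)^n .
\]
This is summable for $s>s_{\min}$, and $\Xi_0(s)$ has rank one. Hence $\Xi(s)=\sum_n\Xi_n(s)$ is nuclear. Proposition \ref{prop:cyc}, with $s_{\min}<r<s$, shows that $\Omega$ is cyclic for $\F(\OO_s)$. Every double cone in the statement is the image of such an $\OO_s$ under a boost and a translation.
\end{proof}

\section{Examples and Conclusions}\label{sec:ex}

Theorem \ref{thm:main} contains the main theorem of \cite{A}, without the intertwiner conjecture and without any assumption on $S(0)$. For $D=1$ it covers regular scattering functions of both signs $S(0)=\pm1$. It also applies to the S-matrices of the $O(N)$-invariant nonlinear $\sigma$-models, $N\ge3$, which are regular (see \cite[Sec.~6]{LS} and \cite[Ch.~4]{A}) and were left open in \cite{A,AL}. Cyclicity of the vacuum for one double cone is what the scattering analysis of \cite[Sec.~5]{LS} requires, as explained in \cite{A,AL}. By that analysis, all these models are asymptotically complete and have the factorizing scattering operator determined by $S$.

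We have not decided whether the analytic intertwiners exist. Nor does the argument remove the minimal distance: $s_{\min}$ is a sufficient threshold, and the constants in \eqref{eq:rho} have not been optimized.

\appendix
\section{Background Material}

A linear map between Banach spaces is nuclear if it is a sum of rank-one maps with summable norms. The infimum of these sums is its nuclear norm, which is complete and satisfies $\|B_1XB_2\|_1\le\|B_1\|\|X\|_1\|B_2\|$. For a map between Hilbert spaces, $\|X\|_1=\Tr(XX^*)^{1/2}$. For $f,g\in L^2(\R)$, the operator $f(\theta)g(k)$ has Hilbert--Schmidt norm $(2\pi)^{-1/2}\|f\|_{L^2}\|g\|_{L^2}$, by Plancherel's theorem applied to its kernel. The following two lemmas are standard as well.

\begin{lemma}\label{lem:core}
Let $\lambda\in\R$. A subspace $\mathscr E\subset\dom e^{\lambda k}$ which is dense in $\Hil_1$ and invariant under all $e^{itk}$ is a core for $e^{\lambda k}$.
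\end{lemma}

\begin{proof}
It suffices to show that $(1+e^{\lambda k})\mathscr E$ is dense. Let $\eta$ be orthogonal to it, let $\xi\in\mathscr E$, and let $\nu$ be the spectral measure of $k$ between $\eta$ and $\xi$. The finite measure $(1+e^{\lambda k})\,d\nu(k)$ has vanishing Fourier transform. So $\nu=0$ and $\langle\eta,\xi\rangle=0$, whence $\eta=0$.
\end{proof}

\begin{lemma}[Shift rule]\label{lem:shift}
Let $a\in\R^n$, $Q=\sum_ja_jk_j$ and $\lambda>0$. Let $M(\bt+\zeta a)$ be a matrix-valued function which is bounded and continuous for $\bt\in\R^n$ and $-\lambda\le\im\zeta\le0$, and analytic in $\zeta$ in the open strip. Then multiplication by $M$ preserves $\dom e^{\lambda Q}$, and on this domain
\[
e^{\lambda Q}M=M(\cdot-i\lambda a)\,e^{\lambda Q}.
\]
\end{lemma}

\begin{proof}
A vector $\xi$ lies in $\dom e^{\lambda Q}$ if and only if $t\mapsto e^{itQ}\xi$ extends to a bounded continuous function on $-\lambda\le\im t\le0$ which is analytic in the interior. The value at $-i\lambda$ is then $e^{\lambda Q}\xi$ \cite[Lemma VI.2.3]{Tak}. Apply this to $e^{itQ}M\xi=M(\cdot+ta)\,e^{itQ}\xi$.
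\end{proof}

\end{document}
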